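# Bott Vanishing for Weak del Pezzo Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which smooth complex projective surfaces with nef and big anticanonical class satisfy Bott vanishing. The answer depends only on the degree and on the root system generated by the $(-2)$-curves. In degree at least two we also find every ample line bundle for which the vanishing fails.

## 1. Introduction

Let $X$ be a smooth complex projective variety with canonical class $K=K_X$. Write $\Omega_X$ for its cotangent bundle, and $\Omega_X^i(L)$ for the bundle of $i$-forms twisted by a line bundle $L$.

**Definition 1.1**: Say that $X$ satisfies *Bott vanishing* if $H^j(X,\Omega^i_X(L))=0$ for all $j>0$, all $i\ge0$ and all ample $L$. $\diamondsuit$

When this holds, Riemann–Roch gives the number of sections of each of these bundles, so one would like to know for which varieties it holds. Bott proved it for projective space, and Danilov and Steenbrink for toric varieties (see [BTLM]). Totaro [T1] found the first nontoric rationally connected example, the quintic del Pezzo surface. Torres [To] extended this example to quotients of $(\mathbf P^1)^n$, and Totaro [T2] classified the Fano threefolds with the property.

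A Fano variety satisfying Bott vanishing is rigid, so [T1] settles the case of del Pezzo surfaces: the property holds exactly when $K^2\ge5$. The next case is that of *weak del Pezzo surfaces*, the smooth surfaces with $-K$ nef and big. Baker treated their singular anticanonical models, for ample Cartier divisors (we rely on the account of his thesis in [J, Section 2]). That result concerns line bundles of degree zero on the $(-2)$-curves, so it says nothing directly about ample bundles on the smooth surface when such curves are present. As far as we know, the problem for the smooth surfaces has remained open. We solve it here.

**Theorem 1.2**: *Let $X$ be a weak del Pezzo surface of degree $d=K^2$, and let $\Delta$ be the Dynkin diagram of its $(-2)$-curves. Then Bott vanishing fails for $X$ in the following cases and in no others:*

- *(a) $d=4$ and $\Delta$ is empty;*
- *(b) $d=3$ and $\Delta$ is empty, $A_1$ or $2A_1$;*
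- *(c) $d=2$, and either $\Delta$ is empty, $A_1$, $2A_1$, $3A_1$ or $A_2$, or $\Delta=4A_1$ and the sum of the four curves is divisible by $2$ in $\operatorname{Pic}X$;*
- *(d) $d=1$ and every component of $\Delta$ is $A_1$, $A_2$ or $A_3$, with $A_3$ occurring at most once.*

*Case (d) occurs if and only if $X$ is the blowing up of $\mathbf P^2$ at eight distinct points.*

The only group at issue is $H^1(X,\Omega_X(L))$, and for $d\ge2$ we can say exactly when it is nonzero. By a *conic bundle* we mean a morphism $X\to\mathbf P^1$ each fiber of which is either a smooth rational curve or a pair of $(-1)$-curves meeting transversally. In particular, no fiber contains a $(-2)$-curve.

**Theorem 1.3**: *Let $L$ be ample on a weak del Pezzo surface $X$ of degree $d\ge2$. Then $H^1(X,\Omega_X(L))\ne0$ if and only if one of the following holds:*

- *(i) $X$ is a del Pezzo surface and $L=-mK$ with $1\le m\le 5-d$;*
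- *(ii) $L=-K+aF$, where $F$ is a fiber of a conic bundle and $1\le a\le 4-d$;*
- *(iii) $X$ is the blowing up of a smooth cubic surface at a point, with exceptional curve $E$, and $L=-2K+E$.*

The failure in degree one has a familiar source. Let $Z\subset\mathbf P^2$ be a finite set imposing independent conditions on forms of degree $t$. By the Euler sequence, $h^1(I_Z\,\Omega_{\mathbf P^2}(t+1))$ is the number of minimal generators of degree $t+1$ of the ideal of $Z$. For eight points and $t=3$ this number is positive, since two cubics cannot generate seven independent quartics. Theorem 1.2 says that every weak del Pezzo surface of degree one which escapes this obstruction satisfies Bott vanishing.

We argue by induction, replacing $L$ by $K+L$ as in classical adjunction theory and comparing the two on a smooth anticanonical curve. Restriction to such a curve is the inductive step in Totaro's proof for the quintic [T1], and in Harbourne's computation of generators for ideals of nine fat points [H]. The additional work here is to follow each failure of vanishing through the induction until it disappears, uniformly over all special positions of the points blown up. We do not list the individual line bundles that fail in degree one, and we make no claim when $K^2\le0$.

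Section 2 sets up the induction. Section 3 examines the failures coming from del Pezzo surfaces and from conic bundles, deduces Theorem 1.3, and then translates the outcome into root systems to obtain Theorem 1.2.

## 2. Background on Weak del Pezzo Surfaces

We use the same notation for a divisor class and its line bundle, and write $\mathbf F_n$ for the Hirzebruch surfaces.

**Remark 2.1**: Let $X$ be a weak del Pezzo surface of degree $d$. The following facts are standard; see [D, Chapter 8].

(a) Every irreducible curve of negative self-intersection is a $(-1)$-curve or a $(-2)$-curve. The $(-2)$-curves are exactly the irreducible curves orthogonal to $K$. Unless $X$ is $\mathbf P^2$ or $\mathbf F_n$ with $n\le2$, the negative curves generate the cone of curves.

(b) If $X$ is the blowing up of a surface $Y$ at a set $Z$ of distinct points, then $Y$ is a weak del Pezzo surface. By (a), no point of $Z$ lies on a $(-2)$-curve, no two lie on a $(-1)$-curve, and no three lie on a smooth rational curve of self-intersection $0$.

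(c) We have $h^0(-K)=d+1$, and $|-K|$ contains a smooth irreducible curve, of genus one. For $d\ge2$ this system is base point free. It defines a birational morphism if $d\ge3$, and a morphism of degree two onto $\mathbf P^2$ if $d=2$.

(d) Nef line bundles on $X$ have no higher cohomology, by Kawamata–Viehweg vanishing. $\diamondsuit$

By a *pair* $(X,L)$ we mean a weak del Pezzo surface with an ample line bundle. Call the pair *good* if $H^1(X,\Omega_X(L))=0$, and *bad* otherwise. By Remark 2.1(d) and Kodaira–Akizuki–Nakano vanishing, all the other groups in Definition 1.1 vanish. So $X$ satisfies Bott vanishing if and only if it carries no bad pair. Riemann–Roch gives

$$\chi(\Omega_X(L))=L^2+d-10.\tag{1}$$

All pairs on $\mathbf P^2$ and $\mathbf F_n$ are good, since these surfaces are toric. For the other surfaces we use the following form of adjunction.

**Lemma 2.2**: *Let $(X,L)$ be a pair, with $X$ neither $\mathbf P^2$ nor any $\mathbf F_n$. Then $K+L$ is nef, and one of the following holds:*

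- *(a) $L=-K$;*
- *(b) $L=-K+aF$, where $a\ge1$ and $F$ is a fiber of a conic bundle;*
- *(c) $K+L=\pi^*A$, where $\pi:X\to Y$ is the blowing up of a possibly empty set $Z$ of distinct points and $A$ is ample on $Y$.*

**Proof**: The class $N=K+L$ is nonnegative on $(-1)$-curves and $(-2)$-curves, so it is nef.

Suppose $N^2>0$. By the Hodge index theorem, the curves orthogonal to $N$ have negative definite intersection matrix. Each has $K\cdot C=-L\cdot C<0$, so they are disjoint $(-1)$-curves. Contracting them gives (c), by Nakai's criterion.

Suppose $N^2=0$ and $N\neq0$. Then $K\cdot N<0$ by the Hodge index theorem, so $h^0(N)\ge2$. The moving part $N'$ of $|N|$ satisfies $0\le N'^2\le N'\cdot N\le N^2=0$. Hence $|N'|$ is composed with a fibration over $\mathbf P^1$, and $N$ is a positive rational multiple of the class $F$ of a fiber. Since $K\cdot F<0$, the general fiber is rational. Thus the fibration has a section, and the multiple is an integer. Each component $C$ of a fiber has $-K\cdot C=L\cdot C>0$, while $-K\cdot F=2$. So the fibration is a conic bundle. $\diamondsuit$

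In case (c) we call $(Y,A)$ the *parent* of $(X,L)$, and $(X,L)$ a *child* of $(Y,A)$. Whenever we discuss a child we keep the notation $Z$, and put

$$e=K_Y^2,\qquad M=A-K_Y .$$

Then $|Z|=e-d\le e-1$, and $L=\pi^*M-E_Z$, where $E_Z$ is the exceptional divisor. Also

$$0<-K_Y\cdot A=-K_X\cdot L-d<-K_X\cdot L.\tag{2}$$

We have $\Omega_X(-E_Z)\cong T_X\otimes\pi^*K_Y$ and $R\pi_*T_X=I_Z\,T_Y$ (see [T1, Section 2]). Therefore

$$H^1(X,\Omega_X(L))\cong H^1(Y,I_Z\,\Omega_Y(M)).\tag{3}$$

So the child is good if and only if $H^1(\Omega_Y(M))=0$ and $H^0(\Omega_Y(M))$ maps onto the sum of the fibers at the points of $Z$.

A smooth member of $|-K_X|$ meets each exceptional curve once, transversally. Its image is therefore a smooth curve $C\in|-K_Y|$ containing $Z$, and we have

$$0\to\mathcal O_Y(K_Y)\to I_Z\to\mathcal O_C(-Z)\to0.\tag{4}$$

**Proposition 2.3**: *Every child of a good pair $(Y,A)$ is good, except possibly when $Y=\mathbf P^2$, $A=\mathcal O(1)$ and $|Z|=8$.*

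**Proof**: Put $k=-K_Y\cdot A$. The line bundle $P=M|_C(-Z)$ has degree $k+d$. Tensoring (4) with $\Omega_Y(M)$ gives

$$0\to\Omega_Y(A)\to I_Z\,\Omega_Y(M)\to\Omega_Y|_C\otimes P\to0.$$

It thus suffices to show that $G=\Omega_Y|_C\otimes P$ has $H^1(G)=0$. Recall that line bundles of positive degree on $C$ have no $H^1$.

Suppose $Y$ is neither $\mathbf P^2$ nor $\mathbf F_n$. Then $K_Y+A$ is nef, so $k\ge e$. By the conormal sequence of $C$, the bundle $G$ is an extension of line bundles of degrees $k+d-e$ and $k+d$. Both are positive.

Suppose $Y=\mathbf F_n$ with $n\le 2$. Then $k\ge4$. The ruling exhibits $\Omega_Y|_C$ as an extension of two line bundles of degree $-4$, and $k+d-4>0$.

Suppose $Y=\mathbf P^2$. Outside the excepted case we have $k+d\ge5$. If $H^1(G)\ne0$, Serre duality gives a nonzero map $P\to T_Y|_C$. Then $T_Y(-1)|_C$, which has degree $3$, has a line subbundle of degree at least $2$. The quotient is globally generated of degree at most $1$, hence trivial. This gives a nonzero section of $\Omega_Y(1)|_C$. By the Euler sequence no such section exists, since $C$ spans the plane. $\diamondsuit$

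We also recall the differentials of a double cover [EV, Lemma 3.16]. If $g:Y\to S$ is a finite double cover of smooth surfaces, branched along the smooth curve $B\in|2D|$, then

$$g_*\Omega_Y=\Omega_S\oplus\Omega_S(\log B)(-D).\tag{5}$$

The second summand is computed using the residue sequence

$$0\to\Omega_S\to\Omega_S(\log B)\to\mathcal O_B\to0,\tag{6}$$

whose connecting map takes $1$ to a nonzero multiple of $c_1(B)\in H^1(\Omega_S)$.

## 3. Main Results

By (2) and Proposition 2.3, every bad pair descends through bad pairs from a case of Lemma 2.2(a), a case of Lemma 2.2(b), or the eight point exception. We examine the descendants of the first two kinds in turn.

### 3.1. Del Pezzo Surfaces of Degree Two to Four

**Lemma 3.1**: *Let $Y$ be a del Pezzo surface of degree $e$ with $2\le e\le4$, and let $m\ge1$. Then $(Y,-mK_Y)$ is bad if and only if $m\le5-e$.*

**Proof**: The pair is bad for $m=1$ by (1), so let $m\ge2$.

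If $e$ is $3$ or $4$, then $Y\subset\mathbf P^e$ is a cubic surface or an intersection of two quadrics. The Euler sequence and projective normality show that $\Omega_{\mathbf P^e}(m)|_Y$ has no higher cohomology. By the conormal sequence, $H^1(\Omega_Y(m))$ is $H^2(\mathcal O_Y(m-3))$ if $e=3$, and $H^2(\mathcal O_Y(m-2))^{\oplus2}$ if $e=4$. Since $K_Y=\mathcal O_Y(-1)$, this is nonzero only for $e=3$ and $m=2$.

If $e=2$, then $Y$ is a double plane branched along a smooth quartic $B$. By (5),
$$H^1(\Omega_Y(-mK_Y))=H^1(\Omega_{\mathbf P^2}(\log B)(m-2)).$$
By (6), this group maps onto $H^1(\mathcal O_B(m-2))$, and does so isomorphically for $m\ge3$. As $K_B=\mathcal O_B(1)$, it is nonzero exactly for $m\le3$. $\diamondsuit$

**Lemma 3.2**: *If $Y$ is a del Pezzo surface of degree $4$, then every child of $(Y,-K_Y)$ is good.*

**Proof**: Here $M=\mathcal O_Y(2)$ and $|Z|\le3$, and $H^1(\Omega_Y(2))=0$ by Lemma 3.1. Regard $\mathbf P^4$ as the space of lines in a vector space $U$. For $p\in Z$, let $u_p\in U$ represent $p$, and let $U_p\subset U$ be the cone over the tangent plane at $p$.

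The forms $x\,dy-y\,dx$, for $x,y\in U^*$, are sections of $\Omega_Y(2)$. Their evaluation at $p$ is dual to the inclusion $u_p\wedge U_p\subset\Lambda^2U$. So it suffices to prove that the sum of the subspaces $u_p\wedge U_p$ is direct.

A line meeting $Y$ in length at least three lies in $Y$ and is a $(-1)$-curve. Hence the vectors $u_p$ are independent, by Remark 2.1(b). Suppose that
$$\sum_{p\in Z_0}u_p\wedge v_p=0,$$
where $\emptyset\ne Z_0\subset Z$, $v_p\in U_p$, and every term is nonzero. Wedging with the $u_q$ for $q\in Z_0\setminus\{p\}$ shows that $v_p$ lies in the span of the $u_q$ with $q\in Z_0$. So if $\Pi$ is the linear span of $Z_0$, the scheme $\Pi\cap Y$ has a nonzero tangent vector at every point of $Z_0$.

This is impossible if $|Z_0|=1$. If $|Z_0|=2$, it puts the line $\Pi$ in $Y$, contrary to Remark 2.1(b).

If $|Z_0|=3$, then $\Pi\cap Y$ is cut out by two quadratic forms on the plane $\Pi$. It cannot be finite, since its length would be both $4$ and at least $6$. Nor can the forms have just a linear factor in common: away from that line they would define at most a reduced point, so $Z_0$ would be collinear. Thus $\Pi\cap Y$ is a conic through $Z_0$. If the conic is smooth it has self-intersection $0$, and otherwise one of its lines contains two of the points. Either way Remark 2.1(b) is contradicted. $\diamondsuit$

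**Lemma 3.3**: *Let $S$ be a smooth cubic surface.*

- *(a) Every child of $(S,-2K_S)$ is good.*
- *(b) Let $Y$ be the blowing up of $S$ at a point $p$, with exceptional curve $E$, and let $A=-2K_Y+E$. Then $(Y,A)$ is a bad pair, and every child of it with $Z\subset E$ is good.*

**Proof**: (a) We have $H^1(\Omega_S(3))=0$ by Lemma 3.1. The bundle $\Omega_S(2)$ is globally generated and $\mathcal O_S(1)$ is very ample. So the sections of $\Omega_S(3)$ map onto the sum of the fibers at any two points.

(b) Let $h$ be the pullback of $\mathcal O_S(1)$. Then $A=2h-E=-K_Y+h$ is ample. By (3), $H^1(\Omega_Y(A))$ maps onto $H^1(\Omega_S(2))\neq0$, so the pair is bad.

For a child we have $M=3h-2E$ and $|Z|\le1$. Choose affine coordinates $x,y,w$ centered at $p$ in which $S$ is given locally by
$$w=Q_2(x,y)+Q_3(x,y)+\cdots,$$
with $Q_i$ homogeneous of degree $i$. Use the chart $y=xu$ on $Y$, in which $E$ is $x=0$. Any $1$-form in $x,y,w$ with coefficients of degree at most one defines a section of $\Omega_S(3)$.

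We first show that $H^1(\Omega_Y(M))=0$, using
$$0\to\Omega_Y(3h-2E)\to\Omega_Y(3h-E)\to\Omega_Y(-E)|_E\to0.$$
The middle term has no $H^1$, by (3) and the proof of (a). The last term is an extension of $\mathcal O_E(-1)$ by $\mathcal O_E(2)$, so it has three independent sections. The forms $x\,dx$, $y\,dx$, $y\,dy$, divided by $x$ and restricted to $E$, give $dx$, $u\,dx$, $u^2dx$. Hence the map on sections is onto, and $H^1(\Omega_Y(M))=0$.

Now let $Z=\{q\}$ with $q\in E$. We may assume that $q$ is the point $x=u=0$. The forms
$$x\,dy-y\,dx,\qquad w\,dx,\qquad dw-dQ_2$$
pull back to forms divisible by $x^2$, so they are sections of $\Omega_Y(M)$. After division by $x^2$, their values at $q$ are
$$du,\qquad Q_2(1,0)\,dx,\qquad 3Q_3(1,0)\,dx.$$
These span the fiber unless $Q_2(1,0)=Q_3(1,0)=0$. In that case the $x$-axis meets $S$ with multiplicity at least four, so it lies in $S$. Its proper transform is then a $(-2)$-curve through $q$, which Remark 2.1(b) excludes. $\diamondsuit$

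### 3.2. Conic Bundles

Let $f:Y\to\mathbf P^1$ be a conic bundle on a weak del Pezzo surface of degree $e$, with fiber $F$, and write $K=K_Y$. The class $-K+aF$ is ample for every $a\ge1$. There are $8-e$ singular fibers. Let $\nu$ be the reduced set of their nodes. The differential of $f$ gives

$$0\to\mathcal O_Y(-2F)\to\Omega_Y\to I_\nu(K+2F)\to0.\tag{7}$$

We will need the following fact:

$$H^1(-K-F)=0\quad\text{if } e\ge3,\text{ or if } e=2\text{ and }-K-F\text{ is not effective.}\tag{8}$$

For $e\ge3$, the anticanonical image of a general fiber is a smooth conic. So $H^0(-K)\to H^0(-K|_F)$ is onto, and (8) follows because $H^1(-K)=0$. For $e=2$ it follows from $\chi(-K-F)=0$ and $H^2(-K-F)=0$.

**Lemma 3.4**: *For $a\ge1$, the pair $(Y,-K+aF)$ is bad if and only if $a\le4-e$.*

**Proof**: Twist (7) by $-K+aF$. The quotient is $I_\nu((a+2)F)$. Its direct image is $\mathcal O_{\mathbf P^1}(a+e-6)$ and its $R^1f_*$ is zero, so it has nonzero $H^1$ exactly when $a\le4-e$.

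The subsheaf $-K+(a-2)F$ has no $H^2$, so the pair is bad in that range. If $a>4-e$, then either $a\ge2$ and the subsheaf is nef, or $e\ge4$ and (8) applies. In both cases it has no $H^1$, and the pair is good. $\diamondsuit$

**Proposition 3.5**: *Let $e$ be $2$ or $3$, and let $1\le a\le4-e$. If a child of $(Y,-K+aF)$ is bad, then $Z$ consists of $e-1$ points on distinct smooth fibers.*

**Proof**: Assume that $Z$ is not of this form. Since $|Z|\le e-1$, it then meets fewer than $e-1$ smooth fibers. We must show that $H^1(I_Z\,\Omega_Y(M))=0$, where $M=-2K+aF$.

Put $Z'=Z\setminus\nu$, and let $W$ be the subscheme with ideal $I_ZI_\nu$. Since $df$ vanishes at the nodes, (7) gives

$$0\to I_{Z'}(M-2F)\to I_Z\,\Omega_Y(M)\to I_W(-K+(a+2)F)\to0.\tag{9}$$

*The quotient in (9) has no $H^1$.* The bundle $V=f_*\mathcal O_Y(-K)$ has rank $3$ and degree $e-2$, and $H^1(V)=0$. The surface $Y$ is a family of conics in the space $\mathbf P(V)$ of rank one quotients. By adjunction its class is $\mathcal O(2)\otimes\mathcal O_{\mathbf P^1}(4-e)$.

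Let $W_t$ be the part of $W$ over $t\in\mathbf P^1$. By Remark 2.1(b), a nonempty $W_t$ is one of the following:

- one or two points of a smooth fiber;
- the node of a singular fiber, together with at most one further point on each component;
- the first order neighborhood of a node.

In each case $W_t$ is a subscheme of the plane $\mathbf P(V_t)$ imposing independent conditions on linear forms. Let $\Lambda_t$ be its linear span. Then $R^1f_*I_W(-K)=0$, and $V'=f_*I_W(-K)$ is the sheaf of sections of $V$ vanishing on every $\Lambda_t$.

Suppose $H^1(V'(a+2))\ne0$. Serre duality gives a nonzero map $V'\to\mathcal O(-a-4)$. As a rational map on $V$ it has at most simple poles; let $\Sigma\subset\mathbf P^1$ be the set of its poles. We obtain a map $V\to\mathcal O(|\Sigma|-a-4)$. At each $t\in\Sigma$ this map is nonzero and kills the image of $V'$, so it defines a point of $\Lambda_t$. Its image is a line bundle $\mathcal O(\epsilon)$, where $\epsilon\ge-1$ because $H^1(V)=0$, and where

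$$|\Sigma|\ge\epsilon+a+4\ge\epsilon+5.$$

The quotient $V\to\mathcal O(\epsilon)$ defines a section $\Gamma$ of $\mathbf P(V)$ meeting $\Lambda_t$ for every $t\in\Sigma$.

If the fiber over $t\in\Sigma$ misses $Z$, then $\Lambda_t$ is its node. So $\Gamma$ passes through at least $|\Sigma|-|Z|>0$ nodes. A section of $f$ cannot pass through a node, so $\Gamma\not\subset Y$. Therefore

$$|\Sigma|\le\Gamma\cdot Y+|Z|\le(2\epsilon+4-e)+(e-1)=2\epsilon+3.$$

The two inequalities give $\epsilon\ge2$ and $|\Sigma|\ge7$. But $W$ meets only the $8-e$ singular fibers and at most $e-2$ smooth ones, so $|\Sigma|\le6$. This contradiction proves the claim.

*The subsheaf in (9).* Apply (4) with $Z'$ in place of $Z$, and twist by $M-2F$. The resulting line bundle on $C$ has degree $2e+2a-4-|Z'|\ge e-1>0$. Hence $H^1(I_{Z'}(M-2F))$ is a quotient of $H^1(-K+(a-2)F)$. This vanishes if $a=2$, since $-K$ is nef, and it vanishes for $a=1$ whenever (8) applies. The proposition follows except in one case.

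*The case in which $e=2$, $a=1$ and $|-K-F|$ contains a divisor $R$.* Since $K\cdot R=0$, the components of $R$ are $(-2)$-curves, so $Z$ misses $R$. Let $s$ be an equation of $R$. Then $sH^0(F)\subset H^0(-K)$ is the space of linear forms vanishing at some point $o\in\mathbf P^2$. Thus the anticanonical map and $f$ together define a morphism $g:Y\to\mathbf F_1$ to the blowing up of $\mathbf P^2$ at $o$.

Let $H$ be the class of a line and $E_o$ the exceptional curve. Then $g^*H=-K$ and $g^*E_o=R$. The map $g$ has degree two, and it is finite because $g^*(2H-E_o)=-K+F$ is ample. Comparing canonical classes shows that its branch curve $B$ lies in $|2D|$ with $D=2H-E_o$. So $B$ is a smooth connected curve of genus two. As $M=g^*(3H-E_o)$, formula (5) gives

$$H^1(\Omega_Y(M))=H^1(\Omega_{\mathbf F_1}(3H-E_o))\oplus H^1(\Omega_{\mathbf F_1}(\log B)(H)).$$

The first summand vanishes, by Bott vanishing on $\mathbf F_1$. For the second, twist (6) by $H$. We have $H^1(\mathcal O_B(H))=0$, since $H\cdot B=4$. Also $H^1(\Omega_{\mathbf F_1}(H))$ restricts isomorphically to $H^1(\Omega_{E_o})\cong\mathbf C$, because $\Omega_{\mathbf P^2}(1)$ has no cohomology. The connecting map takes a linear form $x$ to a nonzero multiple of $x(o)\,B\cdot E_o=2x(o)$, so it is onto. Hence the second summand vanishes too.

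It remains to show that $\Omega_Y(M)$ is generated at any point $q\notin R$. Let $z_0\in H^0(g^*D)$ be the section whose square is the equation of $B$, and put $z=sz_0\in H^0(-2K)$. Choose a linear form $\ell$ vanishing at $o$ but not at $q$, and let $x_0,x_1,x_2$ be coordinates on $\mathbf P^2$. The expressions

$$\ell(\ell\,dx_i-x_i\,d\ell)=\ell^3d(x_i/\ell),\qquad \ell\,dz-2z\,d\ell=\ell^3d(z/\ell^2)$$

are global sections of $\Omega_Y(-3K)$. They are divisible by $s$, because $\ell$ and $z$ are. So they are sections of $\Omega_Y(-3K-R)=\Omega_Y(M)$. The functions $x_i/\ell$ and $z/\ell^2$ embed a neighborhood of $q$, so these sections span the fiber at $q$. $\diamondsuit$

### 3.3. The Bad Pairs

The pairs listed in Theorem 1.3 are bad, by Lemmas 3.1, 3.4 and 3.3(b). So the next result completes the proof of that theorem.

**Theorem 3.6**: *Let $(X,L)$ be a bad pair of degree $d$. If $d\ge2$, it is listed in Theorem 1.3. If $d=1$, then at least one of the following holds:*

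- *($\alpha$) $X$ is a del Pezzo surface, or the blowing up of one at one or two distinct points;*
- *($\beta$) $X$ has a conic bundle;*
- *($\gamma$) $X$ is the blowing up of $\mathbf P^2$ at eight distinct points.*

**Proof**: We induct on $-K\cdot L$. Since $X$ is not toric, Lemma 2.2 applies.

If $L=-K$, then $X$ is a del Pezzo surface with $H^1(T_X)\neq0$. Del Pezzo surfaces of degree at least five are rigid, so $d\le4$, and we have (i) or ($\alpha$). In case (b) of Lemma 2.2, Lemma 3.4 gives (ii) or ($\beta$).

Otherwise $(X,L)$ has a parent $(Y,A)$. By Proposition 2.3, either ($\gamma$) holds or the parent is bad. In the latter case the inductive hypothesis applies to the parent, by (2). If $e=1$, then $X=Y$ and we are done. If $e\ge2$, the parent is listed in Theorem 1.3, and we go through the list.

- Let $e=4$ and $A=-K_Y$, or let $e=3$ and $A=-2K_Y$. There is no bad child, by Lemmas 3.2 and 3.3(a).
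- Let $e=3$ and $A=-K_Y$. For $|Z|=0,1,2$ we get (i), (iii), ($\alpha$) respectively.
- Let $e=2$ and $A=-mK_Y$. If $Z$ is empty, Lemma 3.1 shows that a bad child is of type (i). Otherwise ($\alpha$) holds.
- Let the parent be of type (ii). By Proposition 3.5, $X$ has degree one and is obtained by blowing up points on distinct smooth fibers. So ($\beta$) holds.
- Let the parent be of type (iii). By Lemma 3.3(b), $Z$ is a point off $E$. So ($\alpha$) holds. $\diamondsuit$

### 3.4. Dynkin Diagrams

Theorem 1.3 already proves Theorem 1.2 for $d\ge4$, so let $d\le3$. For $\lambda\in\operatorname{Pic}X$, put

$$q(\lambda)=(K\cdot\lambda)^2/d-\lambda^2 .$$

This is minus the self-intersection of the projection of $\lambda$ to the negative definite space $K^\perp$. For a Dynkin diagram $\Delta'$, let $c(\Delta')$ be the sum of the entries of its inverse Cartan matrix. It is additive over components, and

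$$c(A_1)=\tfrac12,\quad c(A_2)=2,\quad c(A_3)=5,\quad c(A_4)=10,\quad c(D_4)=14.$$

**Lemma 3.7**: *If $\lambda\cdot R\ge1$ for every $(-2)$-curve $R$, then $q(\lambda)\ge c(\Delta')$ for every subdiagram $\Delta'$ of $\Delta$.*

**Proof**: Let $G$ be the Cartan matrix of $\Delta'$, and let $v$ be the vector of degrees of $\lambda$ on its curves. Projecting $\lambda$ to the span of these curves gives $q(\lambda)\ge v^tG^{-1}v$. The entries of $G^{-1}$ are nonnegative, and those of $v$ are at least $1$. $\diamondsuit$

**Remark 3.8**: The lattice $\operatorname{Pic}X$ has an orthogonal basis $H,E_1,\dots,E_{9-d}$ with $H^2=1$, $E_i^2=-1$ and $K=-3H+\sum E_i$. The Weyl group of the root system $E_{9-d}\subset K^\perp$ carries it to other such bases. Every class $\eta$ with $\eta^2=K\cdot\eta=-1$ satisfies $H\cdot\eta\ge0$ and $(H-E_1)\cdot\eta\ge0$, and distinct such classes meet nonnegatively [D, Section 8.2]. So, in any such basis, each of $H$ and $H-E_1$ is nef provided that it is nonnegative on the $(-2)$-curves.

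The $(-2)$-curves form a base of a root subsystem. We use the following part of Dynkin's classification of subsystems up to the Weyl group [Dy].

- In $E_6$, the types $A_1$ and $2A_1$ form one class each.
- In $E_7$, the types $A_1$, $2A_1$ and $A_2$ form one class each, and $3A_1$ forms two.
- In $E_8$, the types allowed by Theorem 1.2(d) are
$$kA_1\ (k\le8),\quad A_2+kA_1\ (k\le4),\quad 2A_2+kA_1\ (k\le2),\quad 3A_2+kA_1\ (k\le1),$$
$$4A_2,\quad A_3+kA_1\ (k\le4),\quad A_3+A_2+kA_1\ (k\le2).$$
Each forms one class, except for $4A_1$ and $A_3+2A_1$, which form two each.

We write $ijk$ for the root $H-E_i-E_j-E_k$. Two such roots are joined in the diagram if their index sets are disjoint, and are orthogonal if the sets share exactly one index. $\diamondsuit$

**Proof of Theorem 1.2**: Suppose first that $X$ carries a bad pair. The following classes are positive on all $(-2)$-curves:

- the fiber $F$ of a conic bundle, with $q(F)=4/d$;
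- the exceptional divisor $E_Z$, if $X$ is the blowing up of a del Pezzo surface at a set $Z$ of distinct points, with $q(E_Z)=|Z|^2/d+|Z|$;
- the class $H$ of a line in case ($\gamma$), with $q(H)=8$.

We combine Theorem 3.6 with Lemma 3.7.

If $d=3$, then $\Delta$ is empty or $c(\Delta)\le4/3$, which gives (b).

If $d=2$, then $c(\Delta)\le2$, so $\Delta$ is $A_2$ or $kA_1$ with $k\le4$. Suppose $\Delta=4A_1$, with curves $R_1,\dots,R_4$. Since $q(E_Z)=3/2$ in case (iii), $X$ must have a conic bundle, and equality holds in Lemma 3.7. Then the projection $F+K$ of $F$ to $K^\perp$ equals $-\frac12\sum R_i$. This gives (c).

If $d=1$, there is a class with $q\le8$ that is positive on all $(-2)$-curves. So $\Delta$ contains none of $A_4$, $D_4$ and $2A_3$, which gives (d). The same argument shows that ($\gamma$) by itself implies (d).

Conversely, we produce a bad pair in each of the cases (b), (c) and (d).

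*Case (b), and case (c) with $\Delta\ne4A_1$.* By Remark 3.8, we can choose the basis so that the $(-2)$-curves form one of the following sets:

- a subset of $\{234,256\}$, if $d=3$;
- a subset of $\{234,256,357\}$, or $\{234,567\}$, or $\{127,347,567\}$, if $d=2$.

The two sets of type $3A_1$ are not conjugate, since only the last has sum congruent to $K$ modulo $2$. So both classes are represented.

For every set but the last, $F=H-E_1$ has degree $1$ on each $(-2)$-curve. Thus $F$ is nef and $-K+F$ is ample. By Lemma 2.2, $F$ is the fiber of a conic bundle, and $(X,-K+F)$ is bad by Lemma 3.4.

For the last set, the class $E_7$ has degree $1$ on each $(-2)$-curve. It is effective by Riemann–Roch and has negative square, so it meets some negative curve negatively. That curve must be a $(-1)$-curve, and hence has class $E_7$. Contracting it gives a surface of degree three without $(-2)$-curves, that is, a smooth cubic surface. Now Lemma 3.3(b) gives a bad pair.

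*Case (c) with $\Delta=4A_1$.* The class $\theta=\frac12\sum R_i$ is a root. The Weyl group is transitive on roots, so we may assume that $\theta=2H-E_2-\cdots-E_7$. Then $F=-K-\theta=H-E_1$ has degree $1$ on each $R_i$, and $(X,-K+F)$ is bad as before.

*Case (d).* Consider the following bases of subsystems of $E_8$.

| Type | Roots |
|---|---|
| $8A_1$ | $123,\ 145,\ 167,\ 246,\ 257,\ 347,\ 356,\ \ 3H-E_1-\cdots-E_7-2E_8$ |
| $A_3+4A_1$ | $123,\ 456,\ 178;\ \ 247,\ 348,\ 258,\ 357$ |
| $A_3+A_2+2A_1$ | $123,\ 456,\ 178;\ \ 247,\ 358;\ \ 268,\ 367$ |
| $4A_2$ | the eight triples $\{i,i+1,i+3\}$, with indices modulo $8$ |

Every type in the $E_8$ list of Remark 3.8 is a subdiagram of one of these. Both classes of $4A_1$ occur, since the sum of $246,257,347,356$ is divisible by $2$ while the sum of $123,145,167,246$ is not. Both classes of $A_3+2A_1$ occur in the second row. Indeed, adding the end roots $123$ and $178$ of the $A_3$ to $247$ and $348$ gives a class divisible by $2$, while adding them to $247$ and $258$ does not.

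We may therefore choose the basis so that every $(-2)$-curve appears in the table. Then $H$ is positive on all $(-2)$-curves, so $L=-K+H$ is ample. Since $L^2=8$, formula (1) gives $\chi(\Omega_X(L))=-1$, and $(X,L)$ is bad.

Finally, $K+L=H$ has square $1$, so $(X,L)$ has a parent $(Y,A)$, with $A^2=1$ and $(K_Y+A)\cdot A=-2$. Thus $K_Y+A$ is not nef, and $Y$ is $\mathbf P^2$ or $\mathbf F_n$ by Lemma 2.2. No ample class on $\mathbf F_n$ has square $1$, so $Y=\mathbf P^2$ and $|Z|=8$. Hence (d) implies ($\gamma$). $\diamondsuit$

We close by showing that Bott vanishing for $X$ and for its anticanonical model are independent conditions.

**Example 3.9**: Blow up six points of $\mathbf P^2$, three on each of two lines and none at their intersection. This gives a two-dimensional family of surfaces with $d=3$ and $\Delta=A_2$. By Theorem 1.2 they all satisfy Bott vanishing, so $h^0(\Omega_X(L))=L^2-7$ for every ample $L$. Their anticanonical models fail Bott vanishing for Cartier divisors [J, Table 1].

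In the other direction, blow up eight of the nine flexes of a smooth plane cubic. Then $d=1$ and $\Delta=4A_2$, so Bott vanishing fails. The anticanonical model is the quotient $\mathbf P^2/(\mathbf Z/3)^2$, which satisfies it [J, Sections 2 and 3]. $\diamondsuit$
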